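\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\Z{\mathbb Z}
\def\maA{{\mathcal A}}
\def\maE{{\mathcal E}}
\def\maH{{\mathcal H}}
\def\maL{{\mathcal L}}
\def\hb{{\mathsf b}}
\def\cB{{\mathsf B}}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}

\begin{document}

\title[The bivariant JLO cocycle is entire]{A short proof that the bivariant\\ JLO cocycle is entire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Carey attached a bivariant JLO cocycle to a family of generalized Dirac operators on a fibration of closed manifolds. Their main theorem says that, for every $\ell\geq 0$, this cocycle is entire for the $C^{\ell+1}$ topology on the total space and the $C^\ell$ topology on the base. We give a short, self-contained proof. It needs no expansion of the cocycle, no H\"older inequality and no beta integrals. It rests on the fact that every point of the $n$-simplex has a coordinate at least $1/(n+1)$, applied first to the heat operator and then to the cocycle.
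\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the analysis behind the bivariant entire Chern character of a family of Dirac operators. For one operator, the character is represented by the cocycle of Jaffe, Lesniewski and Osterwalder \cite{JLO}, which satisfies the growth condition of Connes' entire cyclic cohomology \cite{Connes}; see also \cite{GS}. Bivariant versions were studied by Wu \cite{Wu} and Perrot \cite{Perrot}, among others. Benameur and Carey \cite{BC} treated an arbitrary fibration $F\to M\to B$ of closed manifolds, using the superconnections of Quillen and Bismut \cite{Quillen, Bismut} and the bornological language of Meyer \cite{Meyer}.

The difficulty with a family is that the curvature of the superconnection, and the derivatives of $D^2$ along the base, are unbounded operators. In \cite[Section 4]{BC} the $n$-th component of the cocycle is expanded into bihomogeneous pieces, and these are differentiated. The result is a sum of simplex integrals in which operators of orders one and two are scattered among $n$ commutators. They are estimated by H\"older's inequality for Schatten norms and by beta integrals, with separate arguments according to the positions of the unbounded entries.

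We estimate the heat operator $Q_t$ of the superconnection first, before any function on $M$ appears. Its derivatives along the base are $O(1)$ in operator norm and $O(t^{-\dim F})$ in trace norm. The integrand of the cocycle is then a product in a normed algebra. We measure in trace norm only the heat operator with the longest time, at a cost polynomial in $n$, and the volume of the simplex supplies $1/n!$. The functions act only on $L^2$, so just one derivative is lost.

Singling out the longest time is a classical device. Berline, Getzler and Vergne use it, at a fixed $t$, to construct the heat kernel of a superconnection \cite[Appendix to Chapter 9]{BGV}. Our Proposition \ref{heat} is that argument with the power of $t$ recorded, and bounds of this kind are familiar for analytic semigroups. What we add is the observation that this bound, followed by a second use of the same device, replaces all the estimates in the proof of \cite{BC}. The algebraic computation in Section \ref{Multi} is the usual one \cite{JLO, GS, Wu, BC}, and is included so that nothing from \cite{BC} has to be assumed.

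\subsection*{Statement of the main result}
Let $\psi=(\psi_n)_{n\geq 0}$ be the bivariant JLO cochain of Definition \ref{defpsi}. The following is the main theorem of \cite[Section 3.2]{BC}, together with the estimate that implies it.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let the fibers be odd dimensional. For each $\ell\geq 0$ there is a constant $C_\ell$ such that, for all $n\geq 0$ and $f_0,\dots,f_n\in C^\infty(M)$,
$$
\|\psi_n(f_0,\dots,f_n)\|_{C^\ell(B)}\leq \frac{C_\ell^{\,n+1}}{n!}\,\|f_0\|_{C^\ell(M)}\prod_{j=1}^n\|f_j\|_{C^{\ell+1}(M)},
$$
and $\psi$ is an $\ell$-entire bivariant cocycle.}
\medskip

In \cite[Section 5]{BC} this theorem is applied to higher spectral flow. We do not revisit that application.

Section \ref{Prelim} fixes the geometry and proves the heat estimate. Section \ref{Multi} defines $\psi$ and verifies the cocycle identity. Section \ref{Entire} recalls the growth condition and states the theorem. Section \ref{Proof} completes the proof and extends it to other superconnections.

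\section{Preliminary results}\label{Prelim}

\subsection{The superconnection}
Let $F\to M\stackrel{\pi}{\to}B$ be a smooth fibration of closed Riemannian manifolds, with $p=\dim F$ odd and $q=\dim B$. Let $E\to M$ be a hermitian module over the vertical Clifford algebra, with Clifford action $c$ and Clifford connection $\nabla^E$. We write $D=(D_y)_{y\in B}$ for the associated family of self-adjoint Dirac operators. The metric splits the differential of a function into horizontal and vertical parts, $df=d_Hf+d_vf$. The horizontal part of $\nabla^E$ is the quasi-connection $\nabla$, which acts on sections of $\pi^*\Lambda^*T^*B\otimes E$.

Adjoin an odd variable $\sigma$ with $\sigma^2=1$. It commutes with fiberwise operators on $E$, and anticommutes with $\nabla$ and with odd forms. Parity counts form degree and $\sigma$, and all commutators are graded. Set
$$
\B=\nabla+\sigma D,\qquad L=\B^2=D^2+X,\qquad X=\nabla^2-\sigma[\nabla,D].
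$$
Then $X$ is a fiberwise differential operator of order at most two, whose coefficients are forms of positive degree. (Its order is in fact at most one, but we do not need this.) For $f\in C^\infty(M)$,
\begin{equation}\label{comm}
[\B,f]=d_Hf+\sigma c(d_vf).
\end{equation}

All our assertions are local on $B$. We cover $B$ by the interiors of finitely many closed coordinate cubes $W$, over each of which $M=W\times F$ and $E$ is pulled back from a bundle $E_0\to F$. Fix one cube and write $\pa_i=\pa/\pa y_i$. Over $W$ we have $\B=d_B+P$, where $P$ is an odd fiberwise differential operator of order one.

Let $\Lambda$ be the finite dimensional algebra generated by $dy_1,\dots,dy_q$ and $\sigma$, acting on itself by left multiplication. Using the Sobolev spaces of \emph{even} order, put
$$
\maH_s=\Lambda\otimes H^{2s}(F,E_0)\quad (s\in\Z),\qquad \maH_\infty=\bigcap_s\maH_s .
$$
These spaces carry fixed norms, independent of $y$, and $\|\cdot\|_{s\to s'}$ is the norm of $\maL(\maH_s,\maH_{s'})$. A fiberwise differential operator of order at most two is a smooth map $W\to\maL(\maH_{s+1},\maH_s)$ for every $s$. A \emph{smoothing family} is a family of operators that is smooth as a map $W\to\maL(\maH_s,\maH_{s'})$ for all $s,s'$.

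Besides the spectral theorem, we use two standard facts about a closed manifold of dimension $p$ (see \cite{Shubin}).
\begin{itemize}
\item[(a)] The positive elliptic operator $1+D_y^2$ is an isomorphism $\maH_{s+1}\to\maH_s$ for every $s$.
\item[(b)] The inclusion $H^r\subset L^2$ is of trace class when $r>p$. In particular, so is $\maH_p\subset\maH_0$.
\end{itemize}

\subsection{The trace}
Let $\tau$ be the fiberwise operator trace, extended linearly over forms. For $T,S$ not involving $\sigma$, put $\tau_\sigma(T+\sigma S)=\tau(S)$. This does not depend on the trivialization. The only failure of graded commutativity in $\Lambda$ is the relation $\sigma^2=1$, which contributes nothing to the coefficient of $\sigma$. Hence $\tau_\sigma$ vanishes on the graded commutator of a smoothing family $K$ with a smoothing family or a fiberwise differential operator. In particular $\tau_\sigma([P,K])=0$. Since $d_B$ anticommutes with $\sigma$, we obtain
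\begin{equation}\label{closed}
\tau_\sigma([\B,K])=-d_B\,\tau_\sigma(K).
\end{equation}

\subsection{The heat semigroup}
Constants denoted $C$ are independent of $y\in W$ and of $t\in(0,1]$. We first note that
\begin{equation}\label{basic}
\|e^{-tD_y^2}\|_{s\to s+k}\leq C\,t^{-k}\qquad(s\in\Z,\ k=0,1,2,\dots).
\end{equation}
Indeed, write
$$
e^{-tD_y^2}=(1+D_y^2)^{-s-k}\,\big[(1+D_y^2)^ke^{-tD_y^2}\big]\,(1+D_y^2)^s .
$$
The outer factors are uniformly bounded maps $\maH_0\to\maH_{s+k}$ and $\maH_s\to\maH_0$, by (a) and the compactness of $W$. The $L^2$ norms of the fibers over $W$ are uniformly equivalent, so the spectral theorem bounds the middle factor by $C\sup_{x\geq0}(1+x)^ke^{-tx}\leq C't^{-k}$.

Let $\Delta(m)=\{(v_0,\dots,v_m):v_j\geq0,\ \sum v_j=1\}$, a simplex of volume $1/m!$. For fiberwise differential operators $P_1,\dots,P_m$ of order at most two, define a strong integral on $\maH_\infty$ by
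$$
I_t(P_1,\dots,P_m)=\int_{t\Delta(m)}e^{-v_0D^2}P_1e^{-v_1D^2}\cdots P_me^{-v_mD^2}\,dv_1\cdots dv_m .
$$
For $m=0$ this means $e^{-tD^2}$. As in \cite{BGV, BC}, the heat operator of $\B$ is
\begin{equation}\label{Q}
Q_t=e^{-t\B^2}=\sum_{m=0}^q(-1)^mI_t(\underbrace{X,\dots,X}_{m}).
\end{equation}
Terms with $m>q$ would vanish, because $X$ has positive form degree.

\begin{proposition}\label{heat}
For $0<t\leq1$, $Q_t$ is a smoothing family. For every $s\in\Z$, every integer $k\geq0$ and every multi-index $\alpha$,
$$
\|\pa^\alpha Q_t\|_{s\to s+k}\leq C\,t^{-k}.
$$
\end{proposition}

\begin{proof}
We prove this for every $I_t=I_t(P_1,\dots,P_m)$.

Suppose first that $\alpha=0$. At a given point of $t\Delta(m)$ choose $j$ with $v_j\geq t/(m+1)$, and write the integrand as $Ye^{-v_jD^2}Z$. View it as the composition
$$
\maH_s\xrightarrow{\ Z\ }\maH_{s-m+j}\xrightarrow{\ e^{-v_jD^2}\ }\maH_{s+k+j}\xrightarrow{\ Y\ }\maH_{s+k}.
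$$
Here $Y$ contains $j$ of the operators $P_i$, and $Z$ contains the other $m-j$. So both are uniformly bounded, by the case $k=0$ of \eqref{basic}. The middle arrow has norm at most $Ct^{-m-k}$, again by \eqref{basic}. As $t\Delta(m)$ has volume $t^m/m!$, the bound follows.

It remains to see that derivatives of $I_t$ are sums of integrals of the same kind. Differentiating $e^{-wD_{y'}^2}e^{-(v-w)D_y^2}$ in $w$ gives
$$
e^{-vD_{y'}^2}-e^{-vD_y^2}=-\int_0^ve^{-wD_{y'}^2}\,(D_{y'}^2-D_y^2)\,e^{-(v-w)D_y^2}\,dw .
$$
Thus $e^{-vD_y^2}$ is Lipschitz in $y$ for each norm $\|\cdot\|_{s+1\to s}$, uniformly in $v\in[0,1]$. Dividing the same identity by the increment of $y$, we then get $\pa_ie^{-vD^2}=-I_v(\pa_i(D^2))$, with convergence in each norm $\|\cdot\|_{s+2\to s}$, uniformly in $v$. By the Leibniz rule, on $\maH_\infty$,
\begin{align*}
\pa_iI_t(P_1,\dots,P_m)={}&\sum_{j=1}^mI_t(P_1,\dots,\pa_iP_j,\dots,P_m)\\
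&-\sum_{j=0}^mI_t(P_1,\dots,P_j,\pa_i(D^2),P_{j+1},\dots,P_m).
\end{align*}
All entries on the right have order at most two. By induction and the first part of the proof, $\|\pa^\alpha(I_t\xi)\|_{\maH_{s+k}}\leq Ct^{-k}\|\xi\|_{\maH_s}$ for every $\alpha$ and every $\xi\in\maH_\infty$. Since this controls derivatives of all orders, Taylor's formula shows that $I_t$ is smooth in $y$ for the operator norm as well.
\end{proof}

\begin{lemma}[Duhamel principle]\label{Duhamel}
For $0\leq v\leq t\leq1$ and $f\in C^\infty(M)$,
$$
Q_vQ_{t-v}=Q_t,\qquad[\B,Q_t]=0,\qquad[f,Q_t]=\int_0^tQ_w[L,f]Q_{t-w}\,dw .
$$
\end{lemma}

\begin{proof}
Let $\xi$ lie in the Fr\'echet space $\maE=C^\infty(W,\maH_\infty)$. Differentiating \eqref{Q} in $t$, at a fixed $y$, gives $\frac{d}{dt}Q_t\xi=-LQ_t\xi=-Q_tL\xi$, with $Q_0=1$. By Proposition \ref{heat} with $k=0$, the $Q_t$ are equicontinuous on $\maE$. The integrated equation therefore shows that $t\mapsto Q_t\xi$ is continuous, and then continuously differentiable, in $\maE$. For any continuous operator $T$ on $\maE$ we get
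$$
\frac{d}{dw}\,Q_wTQ_{t-w}\xi=-Q_w[L,T]Q_{t-w}\xi .
$$
Integrate this with $T=1$, $T=\B$ and $T=f$.
\end{proof}

\section{The JLO functionals and the cocycle identity}\label{Multi}

For fiberwise differential operators $A_0,\dots,A_n$ with coefficients in forms and $\sigma$, set
$$
\lla A_0,\dots,A_n\rra=\int_{\Delta(n)}\tau_\sigma(A_0Q_{u_0}A_1Q_{u_1}\cdots A_nQ_{u_n})\,du_1\cdots du_n .
$$
At each point of $\Delta(n)$ some $u_j$ is at least $1/(n+1)$. By Proposition \ref{heat} and (b), the operator under the trace is therefore a smoothing family, and each of its $y$-derivatives is bounded in trace norm uniformly on $\Delta(n)$. So the bracket is a smooth form on $B$, and it may be differentiated under the integral sign. The same bound lets us exchange the trace with strong integrals in the variables $u_j$, by expanding in an orthonormal basis.

Let $\maA=C^\infty(M)$, and let $\maA^+$ be $\maA$ with a unit $1$ adjoined, which acts as the identity operator. The universal forms are $\Omega\maA=\bigoplus_n\Omega^n\maA$, where $\Omega^0\maA=\maA$ and $\Omega^n\maA=\maA^+\otimes\maA^{\otimes n}$ for $n\geq1$. The Hochschild and Connes operators are
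\begin{align*}
\hb(f_0,\dots,f_n)&=\sum_{j=0}^{n-1}(-1)^j(f_0,\dots,f_jf_{j+1},\dots,f_n)+(-1)^n(f_nf_0,f_1,\dots,f_{n-1}),\\
\cB(f_0,\dots,f_n)&=\sum_{j=0}^n(-1)^{nj}(1,f_j,\dots,f_n,f_0,\dots,f_{j-1}),
\end{align*}
with $\hb=0$ on $\Omega^0\maA$, and $\cB(1,f_1,\dots,f_n)=0$.

\begin{definition}[\cite{BC}]\label{defpsi}
The bivariant JLO cochain $\psi:\Omega\maA\to\Omega^*(B)$ has components
$$
\psi_n(f_0,\dots,f_n)=\lla f_0,[\B,f_1],\dots,[\B,f_n]\rra .
$$
\end{definition}

\begin{lemma}\label{cocycle}
The map $\psi$ is odd, and $\psi\circ(\hb+\cB)+d_B\circ\psi=0$.
\end{lemma}

\begin{proof}
Put $a_j=[\B,f_j]$. The operator under the trace in $\psi_n$ has the parity of $n$, and $\tau_\sigma$ removes one $\sigma$. So $\psi$ is odd. Apply \eqref{closed} to this operator. Since $[\B,Q_t]=0$ and $[\B,a_j]=[L,f_j]$, we find
\begin{multline}\label{Bianchi}
-d_B\psi_n(f_0,\dots,f_n)=\lla a_0,\dots,a_n\rra\\
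+\sum_{j=1}^n(-1)^{j-1}\lla f_0,a_1,\dots,a_{j-1},[L,f_j],a_{j+1},\dots,a_n\rra .
\end{multline}

In $\lla1,a_j,\dots,a_n,a_0,\dots,a_{j-1}\rra$, the trace property merges the first and last heat operators. Integrating out the way their total time is split gives
$$
(-1)^{nj}\int_{\Delta(n)}u_{j-1}\,\tau_\sigma(a_0Q_{u_0}\cdots a_nQ_{u_n})\,du_1\cdots du_n,\qquad u_{-1}:=u_n .
$$
As $\sum u_j=1$, the first term on the right of \eqref{Bianchi} is $\psi_{n+1}\cB(f_0,\dots,f_n)$. (Both vanish if $f_0=1$.)

In the $j$-th bracket of the sum, integrate first with $u_{j-1}+u_j$ fixed. By Lemma \ref{Duhamel} the bracket becomes
$$
\lla\dots,a_{j-1}f_j,a_{j+1},\dots\rra-\lla\dots,a_{j-1},f_ja_{j+1},\dots\rra .
$$
For $j=1$ the entry $a_{j-1}$ is to be read as $f_0$, and for $j=n$ the second term is $\lla f_nf_0,a_1,\dots,a_{n-1}\rra$. Since $a_jf_{j+1}+f_ja_{j+1}=[\B,f_jf_{j+1}]$, the alternating sum is $\psi_{n-1}\hb(f_0,\dots,f_n)$.
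\end{proof}

\section{The entire property}\label{Entire}

\subsection{The growth condition}
We use the definitions of \cite[Section 3]{BC}, which follow \cite{Connes, Meyer}. To a set $S\subset\maA$ associate
$$
\widetilde S=\bigcup_{n\geq0}\big\{[n/2]!\,(f_0,\dots,f_n)\in\Omega^n\maA:\ f_0\in S\cup\{1\},\ f_1,\dots,f_n\in S\big\}.
$$
The entire bornology attached to a topology on $\maA$ is the convex bornology on $\Omega\maA$ generated by the sets $\widetilde S$, for $S$ bounded in that topology.

\begin{definition}
A linear map $\varphi:\Omega\maA\to\Omega^*(B)$ is \emph{$\ell$-entire} if it is bounded from the entire bornology of the $C^{\ell+1}$ topology to the $C^\ell$ topology. Equivalently, $\varphi(\widetilde S)$ is $C^\ell$-bounded whenever $S$ is $C^{\ell+1}$-bounded. It is an \emph{$\ell$-entire bivariant cocycle} if moreover $\varphi\circ(\hb+\cB)+d_B\circ\varphi=0$.
\end{definition}

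A bounded map extends to the bornological completions by their universal property, so it is enough to work on $\Omega\maA$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let the fibers be odd dimensional. For each $\ell\geq0$ there is a constant $C_\ell$ such that, for all $n\geq0$ and $f_0,\dots,f_n\in C^\infty(M)$,
\begin{equation}\label{estimate}
\|\psi_n(f_0,\dots,f_n)\|_{C^\ell(B)}\leq\frac{C_\ell^{\,n+1}}{n!}\,\|f_0\|_{C^\ell(M)}\prod_{j=1}^n\|f_j\|_{C^{\ell+1}(M)},
\end{equation}
and $\psi$ is an $\ell$-entire bivariant cocycle.
\end{theorem}

\begin{corollary}
The cocycle $\psi$ is entire for the Fr\'echet topologies of $C^\infty(M)$ and $\Omega^*(B)$.
\end{corollary}

\begin{proof}
If $S$ is bounded in $C^\infty(M)$, the theorem bounds $\psi(\widetilde S)$ in every $C^\ell$ norm.
\end{proof}

\begin{remark}
The components $\psi_{2n+1}$ are those with values in even forms. They are the ones that pair with $K^1(M)$, and the ones displayed in the introduction of \cite{BC}. They are $\ell$-entire by \eqref{estimate}. By Lemma \ref{cocycle}, their $(\hb+\cB)$-coboundary consists of the exact forms $-d_B\psi_{2n}$.
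\end{remark}

\section{Proof of Theorem \ref{main}}\label{Proof}

\subsection{The estimate}
Fix $\ell$ and a cube $W$. For a smooth family $T$ of bounded operators on $\maH_0$, put
$$
|T|=\sum_{|\alpha|\leq\ell}\frac1{\alpha!}\,\sup_W\|\pa^\alpha T\|_{0\to0}.
$$
Define $|T|_1$ in the same way with the trace norm. The Leibniz rule gives
$$
|TT'|\leq|T|\,|T'|,\qquad|T'TT''|_1\leq|T'|\,|T|_1\,|T''| .
$$
There is a constant $C\geq1$ such that, for $0<t\leq1$ and $f\in C^\infty(M)$,
\begin{gather*}
|Q_t|\leq C,\qquad|Q_t|_1\leq Ct^{-p},\\
|f|\leq C\|f\|_{C^\ell},\qquad|[\B,f]|\leq C\|f\|_{C^{\ell+1}},\qquad\|\tau_\sigma(T)\|_{C^\ell(W)}\leq C|T|_1 .
\end{gather*}
The first line is Proposition \ref{heat} for $s=0$ and $k=0,p$, combined with (b). The bounds on $f$ and $[\B,f]$ hold because, by \eqref{comm}, these are multiplication operators, given by $f$ and by a linear expression in $df$ with smooth coefficients. The last bound is the continuity of the trace.

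At an interior point of $\Delta(n)$, choose $j$ with $u_j\geq1/(n+1)$. Estimate $Q_{u_j}$ by $|\cdot|_1$, and the other $2n+1$ factors by $|\cdot|$. This gives
\begin{multline*}
\big\|\tau_\sigma\big(f_0Q_{u_0}[\B,f_1]Q_{u_1}\cdots[\B,f_n]Q_{u_n}\big)\big\|_{C^\ell(W)}\\
\leq C^{2n+3}(n+1)^p\,\|f_0\|_{C^\ell}\prod_{i=1}^n\|f_i\|_{C^{\ell+1}} .
\end{multline*}
Now integrate over $\Delta(n)$, whose volume is $1/n!$. Since $(n+1)^p\leq2^{np}$ and there are finitely many cubes, \eqref{estimate} follows. It also holds for $f_0=1$, which acts as the constant function.

If $S$ lies in the $C^{\ell+1}$ ball of radius $R\geq1$, then \eqref{estimate} bounds $\psi(\widetilde S)$ in the $C^\ell$ norm by
$$
\sup_{n\geq0}\ \frac{[n/2]!}{n!}\,(C_\ell R)^{n+1}<\infty .
$$
So $\psi$ is $\ell$-entire. It is a cocycle by Lemma \ref{cocycle}. \qed

\subsection{Other superconnections}
Benameur and Carey also consider $\A=\B+A$, where $A$ is an odd smooth family of fiberwise pseudodifferential operators of order zero, with coefficients in $\sigma$ and in forms of positive degree. This class contains the Bismut superconnection.

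\begin{proposition}
Theorem \ref{main} holds with $\A$ in place of $\B$.
\end{proposition}

\begin{proof}
The operator $\A^2-D^2=X+[\B,A]+A^2$ has positive form degree. It is a smooth map $W\to\maL(\maH_{s+1},\maH_s)$ for every $s$, which is the only property of the $P_j$ used in Proposition \ref{heat}. Also $\tau_\sigma([A,K])=0$ for smoothing $K$, so \eqref{closed} persists. Hence Sections \ref{Prelim} and \ref{Multi} apply to $\A$, with pseudodifferential entries allowed in the brackets. Finally $|[\A,f]|\leq|[\B,f]|+2|A|\,|f|$, so the estimate above goes through unchanged.
\end{proof}

\end{document}
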